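\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fou}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[A Short Proof of the Multiplicity One Theorems]{A Short Proof of the Multiplicity One Theorems in Characteristic Different from 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

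\begin{document}

\begin{abstract}
The multiplicity one theorems for orthogonal, special orthogonal, unitary and Jacobi groups were proved over $p$-adic fields in \cite{AGRS}, \cite{Wald} and \cite{Sun}, and over local fields of odd characteristic by Mezer \cite{M2}. We give one short proof of all of them, and of the theorem for general linear groups, over any non-archimedean local field of characteristic different from 2.

As usual, the problem is to show that certain equivariant distributions on $\g\times V$ vanish. We observe that if the cyclic subspace generated by $v$ under $A$ is degenerate, then the equation $f(A)v=0$ has a conormal vector to which descent to a Levi subgroup applies. This replaces the stratification by adjoint orbits, the classification of these orbits, and the analysis of each of them.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\FF$ is a non-archimedean local field whose characteristic is either odd or zero. Let $\KK$ be $\FF$ itself, a quadratic field extension of $\FF$, or $\FF\times\FF$, and let $a\mapsto\bar a$ be the involution of $\KK$ with fixed ring $\FF$. Consider a free $\KK$-module $W$ with a non-degenerate Hermitian form and an orthogonal decomposition $W=V\oplus\KK e$, where $V$ has rank $n$. Write $G(V)\subset G(W)$ for the isometry groups. Depending on $\KK$, they are orthogonal, unitary or general linear groups. When $\KK=\FF$ we also allow both to be special orthogonal groups.

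\begin{theorem}\label{mult}
If $\pi$ is an irreducible smooth representation of $G(W)$ and $\rho$ is one of $G(V)$, then
$$\dim\Hom_{G(V)}(\pi,\rho)\leq 1.$$
\end{theorem}

Fix an $\FF$-linear involution $T$ of $V$ with $\la Tu,Tv\ra=\la v,u\ra$, and with $\det T=(-1)^{\lceil n/2\rceil}$ in the case of $SO$. Extend it to $W$ by $T(ae)=\bar ae$, and put $\sigma(g)=Tg^{-1}T$. Theorem \ref{mult} is a consequence of the next statement.

\begin{theorem}\label{dist}
The anti-involution $\sigma$ fixes every distribution on $G(W)$ that is invariant under conjugation by $G(V)$.
\end{theorem}

We turn to Jacobi groups. Let $\Alg$ be a finite product of finite field extensions of $\FF$, with an $\FF$-algebra involution $\tau$, and let $\epsilon=\pm1$. Take a finitely generated $\Alg$-module $V$ with a non-degenerate $\epsilon$-Hermitian form, and call its isometry group $S$. The Heisenberg group is $H=V\times\Alg^{\tau=-\epsilon}$ with the law
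$$(v,t)(v',t')=\left(v+v',\ t+t'+\tfrac12\la v,v'\ra-\tfrac12\la v',v\ra\right),$$
and the Jacobi group is $J=H\rtimes S$.

\begin{theorem}\label{multJ}
If $\pi$ is an irreducible admissible representation of $J$ and $\rho$ is an irreducible smooth representation of $S$, then
$$\dim\Hom_{S}(\pi,\rho)\leq 1.$$
\end{theorem}

Again fix an $\FF$-linear involution $T$ of $V$ with $\la Tu,Tv\ra=\la v,u\ra$. Let $\sigma$ be the anti-involution of $J$ given by $g\mapsto Tg^{-1}T$ on $S$ and by $(v,t)\mapsto(-Tv,t)$ on $H$.

\begin{theorem}\label{distJ}
The anti-involution $\sigma$ fixes every distribution on $J$ that is invariant under conjugation by $S$.
\end{theorem}

These are the main theorems of \cite{M2}, together with the theorem for $GL$ of \cite{M1}.

\begin{remark}
In \cite{M2}, Theorem \ref{multJ} is worded for irreducible smooth $\pi$, but its deduction from Theorem \ref{distJ} is quoted from \cite{Sun}, where $\pi$ is admissible. This hypothesis cannot be dropped. Let $V=\FF^2$ be symplectic and let $\psi$ be a non-trivial character of $\FF$. Let $S=SL_2(\FF)$ act naturally on the Schwartz space of $V\setminus\{0\}$, and let $(v,t)\in H$ act as multiplication by $\psi(\la v,\cdot\ra)$. The resulting smooth representation $\pi$ is irreducible, because a subrepresentation is an $S$-stable ideal and $S$ is transitive on $V\setminus\{0\}$. By Frobenius reciprocity, $\Hom_S(\pi,\rho)$ is dual to the Jacquet module of $\rho^\vee$. It therefore has dimension 2 when $\rho$ is an irreducible principal series.
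\end{remark}

\subsection{Corollaries of the main theorems}
By \cite{GGP}, \cite{Sun} and \cite{CS}, these theorems lead to the uniqueness of Bessel, Fourier--Jacobi and Rankin--Selberg models. We have nothing to add to those deductions, and refer to the introduction of \cite{M2} for the statements.

\subsection{Comparison with previous works}
The proofs in \cite{AGRS}, \cite{Wald}, \cite{Sun}, \cite{M1} and \cite{M2} reduce the problem to the vanishing of equivariant distributions on $\g\times V$, where $\g$ is the Lie algebra. They then remove the adjoint orbits from the support one at a time. In \cite{M2} this second part uses three families of non-linear automorphisms, a classification of the elements of $\g$ as sums of blocks, an argument for each type of block, a theorem of \cite{MVW} on centralizers and a variant of it for $SO$. The theorem for $GL$ is needed there as an input. We keep the reduction and use none of these tools. We also use neither the Jordan decomposition nor the Weil representation, and inseparable polynomials require no special attention.

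Sections \ref{reformulations}--\ref{HC} contain the reduction. They follow the papers above, and in particular \cite[Sections 3--5]{M2}. Their outcome is that an equivariant distribution, and hence also its Fourier transform, vanishes over an explicit open cone $\Omega\subset\g$.

Section \ref{lemmas} contains two elementary lemmas. The first says that a closed cone containing the support of the Fourier transform contains the conormal vectors to the support. This principle is known: see Aizenbud \cite[Section 4]{Aiz} and, for quadrics, \cite[Appendix C]{Sun}. In those papers it eliminates the non-distinguished nilpotent orbits, while the distinguished ones need a further argument. The second lemma is a form of Euler's classical formula for the basis dual to a power basis.

The new step is Proposition \ref{key} in Section \ref{cyclic}. There we apply the conormal principle to the equation $f(A)v=0$ instead of an adjoint orbit. It shows that the cyclic subspace generated by $v$ is non-degenerate, so that it can be split off and induction applies. Sorting points by their cyclic subspaces goes back to Bernstein \cite{Ber}, and splitting off a regular part by means of the invariants $\la A^jv,v\ra$ to Rallis and Schiffmann \cite{RS}. The last paragraph of our proof corresponds to \cite[Section 4.1]{AG}, where a homogeneity theorem is used instead.

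\section{Preliminaries and Notation}\label{preliminaries}
Let $V$ be a free $\KK$-module of rank $n$ with a non-degenerate form, linear in the first variable, such that $\la v,u\ra=\epsilon\overline{\la u,v\ra}$ with $\epsilon=\pm1$. Let $G=G(V)$ be its isometry group, or $SO(V)$ if we so choose in the orthogonal case. We write $A^*$ for the adjoint of $A$, and put
$$\g=\g(V)=\{A\in\End_\KK(V)\mid A^*=-A\}.$$
We speak of the \emph{split case} if $\KK=\FF\times\FF$, and of the \emph{field case} otherwise. In the split case the idempotents of $\KK$ decompose $V$ as $V_+\oplus V_-$, the form puts the $\FF$-spaces $V_\pm$ in duality, and restriction identifies $G$ with $GL(V_+)$ and $\g$ with $\mathfrak{gl}(V_+)$.

The group $\tG=\tG(V)$ consists of the pairs $(T,1)$ with $T\in G$, and the pairs $(T,-1)$ where $T\in\operatorname{Aut}_\FF(V)$ \emph{reverses} the form, that is, $\la Tu,Tv\ra=\la v,u\ra$. Such a $T$ is conjugate-linear. For $G=SO$ we keep only the pairs $(T,\delta)$ with $\det T=\delta^{\lceil n/2\rceil}$. There is always an involution with $\delta=-1$. In the symplectic case take $1$ and $-1$ on two complementary Lagrangians. Otherwise conjugate the coordinates in an orthogonal basis, changing one sign if the determinant condition requires it. The group $\tG$ acts on $G$, $\g$ and $V$ by
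$$(T,\delta).g=Tg^\delta T^{-1},\qquad (T,\delta).A=\delta TAT^{-1},\qquad (T,\delta).v=\delta Tv.$$
On both $G$ and $\g$ the element $(T,-1)$ acts by $X\mapsto TX^*T^{-1}$, so the characteristic polynomial $\Delta\in\KK[x]$ is $\tG$-invariant. So are the functions
$$m_j(A,v)=\la A^jv,v\ra=(-1)^j\la v,A^jv\ra\qquad\text{on }\g\times V.$$

For an $l$-space $X$ in the sense of \cite{BZ}, $\Sc(X)$ is the space of locally constant compactly supported functions, and distributions are linear forms on it. Distributions on a closed subset are the same as distributions on $X$ supported there.

\begin{definition}
A distribution is \emph{skew} under $\tG$, or under a subgroup of $\tG$, if every element $(T,\delta)$ of that group multiplies it by $\delta$.
\end{definition}

Thus all skew distributions on a $\tG$-space vanish exactly when all $G$-invariant ones are $\tG$-invariant. We use two results of Bernstein, for $l$-spaces on which $\tG$ acts continuously.

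\begin{theorem}[Localization principle, {\cite[1.4]{Ber}}]\label{loc}
Let $X\to Y$ be a continuous map of $l$-spaces which is constant on $\tG$-orbits. The skew distributions supported on single fibers span a weakly dense subspace of the space of skew distributions on $X$.
\end{theorem}

\begin{theorem}[Frobenius descent, {\cite[1.5]{Ber}}]\label{frob}
Let $X\to Z$ be continuous and $\tG$-equivariant, where $Z$ is the orbit of a point $z$ with unimodular stabilizer $\tG_z$. The space of skew distributions on $X$ is isomorphic to the space of distributions on the fiber over $z$ which are skew under $\tG_z$.
\end{theorem}

To prove vanishing on $X$ one may allow $Z$ to have finitely many orbits and check every fiber. Indeed, one orbit is open by Baire's theorem, and one continues with its complement. Our spaces $Z$ will consist of orthogonal decompositions of $V$, of pairs of isotropic subspaces in duality, or of tuples of vectors with a given invertible Gram matrix. Each has finitely many orbits, by Witt's theorem and the finiteness of the set of isometry classes of a given rank. The stabilizers are finite extensions of products of classical groups, so they are unimodular.

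\begin{lemma}\label{product}
Suppose that $\tG(V_i)$ acts on $X_i$ with no non-zero skew distribution, for $i=1,\dots,r$. Then every $\prod G(V_i)$-invariant distribution on $\prod X_i$ is $\prod\tG(V_i)$-invariant.
\end{lemma}
\begin{proof}
Fixing test functions in all the variables but the $i$-th leaves a $G(V_i)$-invariant distribution on $X_i$, which is then $\tG(V_i)$-invariant. Products of test functions span $\Sc(\prod X_i)$.
\end{proof}

In particular, for $r=2$, no non-zero distribution on a closed invariant subset of $X_1\times X_2$ is skew under
$$\tG(V_1,V_2):=\{(T_1\oplus T_2,\delta)\mid (T_i,\delta)\in\tG(V_i)\}.$$
If $V=V_1\oplus V_2$ is an orthogonal sum, this is a subgroup of $\tG(V)$, provided in the case of $SO$ that one summand has even dimension.

Finally, fix a uniformizer $\varpi$ and a non-trivial additive character $\psi$ of $\FF$. The partial Fourier transforms $\Fou_\g$ and $\Fou_V$ on $\g\times V$ are taken with respect to the $\FF$-bilinear forms $\tr_{\KK/\FF}\tr(AB)$ and $\tr_{\KK/\FF}\la u,v\ra$. The first form is non-degenerate on $\g$, because it is non-degenerate on $\End_\KK(V)$ and the two eigenspaces of $*$ are orthogonal. The group $\tG$ preserves both forms, except that elements with $\delta=-1$ multiply the second by $\epsilon$. When $\epsilon=-1$ this sign is absorbed by $-1\in G$, which acts trivially on $\g$. Hence \emph{$\Fou_\g$ and $\Fou_V$ take skew distributions to skew distributions}.

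\section{Reformulations of the problem}\label{reformulations}
All four theorems of the introduction will be deduced from the following one.

\begin{theorem}\label{group}
There is no non-zero skew distribution on $G\times V$.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{group} implies Theorem \ref{dist}]
We may leave out the trivial group $G(W)=SO(1)$. By Witt's theorem, the closed set $Z=\{w\in W\mid\la w,w\ra=\la e,e\ra\}$ is then the orbit of $e$. Apply Theorem \ref{group} to $W$, and Frobenius descent to $G(W)\times Z\to Z$. We find that no non-zero distribution on $G(W)$ is skew under the stabilizer of $e$. This stabilizer is generated by $G(V)$ and $(-T,-1)$, and the latter acts as $\sigma$. For $SO$, note that the determinant of $-T$ on $W$ is $(-1)^{n+1-\lceil n/2\rceil}=(-1)^{\lceil (n+1)/2\rceil}$, as required.
\end{proof}

\begin{proof}[Proof that Theorem \ref{group} implies Theorem \ref{distJ}]
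The algebra $\Alg$ is a product of $\tau$-stable fields and of pairs of fields exchanged by $\tau$. Accordingly $V=\prod V_i$ and $S=\prod G(V_i)$, where each $V_i$ is as in Section \ref{preliminaries} over a finite extension of $\FF$, and is preserved by $T$. By Theorem \ref{group} and Lemma \ref{product}, every $S$-invariant distribution on $S\times H$ is fixed by $(g,h)\mapsto(\sigma g,\sigma h)$. Here the coordinate $t$ of $H$ is only a parameter.

Let $\xi$ be an $S$-invariant distribution on $J$. The groups $S$, $H$ and $J$ are unimodular, and we use their Haar measures to regard test functions on them as measures on $J$. The convolutions $f*\varphi$ with $f\in\Sc(S)$ and $\varphi\in\Sc(H)$ span $\Sc(J)$, and we have just shown that $\xi(f*\varphi)=\xi(\sigma f*\sigma\varphi)$. Since $\sigma(f*\varphi)=\sigma\varphi*\sigma f$, it remains to see that the order of the two factors does not matter.

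Invariance gives $\xi(f*\theta)=\xi(\theta*f)$ for $\theta\in\Sc(J)$. Let $\mu$ be the Haar probability measure of a compact open subgroup of $S$, so small that $\mu*f=f*\mu=f$ and $\mu*\varphi=\varphi*\mu$. Taking $\theta=\mu*\varphi$ gives $\xi(f*\varphi)=\xi(\varphi*f)$.
\end{proof}

\begin{proof}[Proof that Theorems \ref{dist} and \ref{distJ} imply Theorems \ref{mult} and \ref{multJ}]
We use the Gelfand--Kazhdan criterion in the form of \cite[Corollary 1.1]{AGRS}. Let $M$ be a unimodular $l$-group, countable at infinity, and $N$ a closed unimodular subgroup. Suppose that an anti-involution $\sigma$ of $M$ preserves $N$ and fixes all distributions invariant under conjugation by $N$. Then, for irreducible admissible representations $\pi$ of $M$ and $\rho$ of $N$,
$$\dim\Hom_N(\pi,\rho)\cdot\dim\Hom_N(\pi^\vee,\rho^\vee)\leq1.$$
This applies to $(G(W),G(V))$ and to $(J,S)$, since irreducible smooth representations of reductive groups are admissible \cite[VI.2.2]{Ren}. The characters of $\pi$ and $\rho$ are $N$-invariant distributions on $M$, the second supported on $N$, so $\sigma$ fixes both. An irreducible admissible representation is determined by its character \cite[\S2]{BZ}. Hence $\pi^\vee$ and $\rho^\vee$ are the twists of $\pi$ and $\rho$ by the automorphism $g\mapsto\sigma(g)^{-1}$, and the two dimensions above are equal.
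\end{proof}

We shall obtain Theorem \ref{group} from its linear version.

\begin{theorem}\label{lie}
There is no non-zero skew distribution on $\g\times V$.
\end{theorem}

\section{Passage to the Lie algebra}\label{cayley}

\begin{proposition}
If Theorem \ref{lie} holds for all $V$, then so does Theorem \ref{group}.
\end{proposition}
\begin{proof}
By localization, it is enough to treat the set of pairs $(g,v)$ for which $g$ has a given characteristic polynomial $\Delta$. For such $g$ put
$$V_1=\operatorname{im}(1+g)^n,\qquad V_2=\ker(1+g)^n.$$
Then $V=V_1\oplus V_2$, and the sum is orthogonal because $(1+g)^*=g^{-1}(1+g)$. The two projections are polynomials in $g$ which depend only on $\Delta$. We therefore have a continuous equivariant map to the space of orthogonal decompositions, and by Frobenius descent it suffices to treat each non-empty fiber.

On such a fiber $g=g_1\oplus g_2$, where the $g_i$ are isometries with prescribed characteristic polynomials, and $1+g_1$ and $1-g_2$ are invertible. The Cayley transform $\kappa(X)=(1-X)(1+X)^{-1}$ is an involution of the set of operators with $1+X$ invertible. It commutes with $*$ and turns inversion into negation, and the characteristic polynomial of $X$ determines that of $\kappa(X)$. Consequently
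$$(g_1\oplus g_2,\ v_1+v_2)\mapsto\big((\kappa(g_1),v_1),\ (\kappa(-g_2),v_2)\big)$$
identifies the fiber, equivariantly for its stabilizer, with the closed subset of $(\g(V_1)\times V_1)\times(\g(V_2)\times V_2)$ defined by prescribing two characteristic polynomials.

By Theorem \ref{lie} and Lemma \ref{product}, we are done if the stabilizer contains $\tG(V_1,V_2)$. This needs checking only for $G=SO$. There $A=\kappa(g_1)$ satisfies $1-A=(1+A)^*$, so $\det g_1=\det\kappa(A)=1$. Hence $1=\det g_2=(-1)^{\dim V_2}$, and $\dim V_2$ is even.
\end{proof}

\section{Harish-Chandra descent}\label{HC}
We prove Theorem \ref{lie} by induction on the rank $n$, for all $\FF$, $\KK$, $\epsilon$ and $G$ at once. For $n=0$ the space is a point and the claim is clear. From now on $n\geq1$, and the theorem is assumed in all smaller ranks. We shall need descent only to Levi subgroups.

\begin{definition}
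In the field case, put $p^*(x)=(-1)^{\deg p}\,\bar p(-x)$ for monic $p\in\KK[x]$. Let $\Omega$ be the set of $A\in\g$ whose characteristic polynomial has a monic irreducible factor $p\neq p^*$.

In the split case, let $\Omega$ be the set of $A\in\g$ whose characteristic polynomial on $V_+$ (equivalently, on $V_-$) is a product of two coprime non-constant polynomials.
\end{definition}

\begin{proposition}\label{levi}
The set $\Omega$ is open and stable under multiplication by $\FF^\times$. Every skew distribution on $\g\times V$ vanishes on $\Omega\times V$.
\end{proposition}
\begin{proof}
Stability under $\FF^\times$ is clear. If $P,Q$ are monic and coprime, then by Hensel's lemma every monic polynomial close to $PQ$ is a product $P'Q'$ with $P',Q'$ close to $P,Q$. Being coprime is an open condition, so $\Omega$ is open in the split case. In the field case let $P$ be the full power of $p$ in the characteristic polynomial. Then $P$ is coprime to $P^*$, so $P'$ is coprime to $P'^*$, and no irreducible factor of $P'$ is fixed by $*$. Thus $\Omega$ is open in this case too.

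For the vanishing, localization lets us fix the characteristic polynomial $\Delta$ of $A\in\Omega$. We attach to $A$ an $A$-stable orthogonal decomposition $V=V_1\oplus V_2$ made of primary components. As in Section \ref{cayley}, these depend continuously on $A$.

In the split case, write the characteristic polynomial on $V_+$ as $PQ$, with $P,Q$ coprime and non-constant. Put
$$V_1=\ker P(A)|_{V_+}\oplus\ker P(-A)|_{V_-},$$
and define $V_2$ in the same way from $Q$. The map $A\mapsto(V_1,V_2)$ is equivariant, and the stabilizer of $(V_1,V_2)$ is $\tG(V_1,V_2)$.

In the field case, fix an irreducible factor $p\neq p^*$ of $\Delta$, and put
$$V_+=\ker p(A)^n,\qquad V_-=\ker p^*(A)^n,\qquad V_1=V_+\oplus V_-,\qquad V_2=V_1^\perp.$$
As $p(A)^*=\pm p^*(A)$, the space $V_\pm$ is orthogonal to every primary component other than $V_\mp$. So $V_+$ and $V_-$ are isotropic and in duality. The map $A\mapsto(V_+,V_-)$ is equivariant if we let $(T,-1)$ send $(V_+,V_-)$ to $(TV_-,TV_+)$. We regard $V_1$ as a module of split type over the base field $\KK$: the pair $(a,b)\in\KK\times\KK$ acts by $a$ on $V_+$ and by $\bar b$ on $V_-$, and the form is $(u,w)\mapsto(\la u_+,w_-\ra,\overline{\la u_-,w_+\ra})$. With this structure, $\tG(V_1)$ consists of the isometries of the original form which preserve $V_+$ and $V_-$, and the maps reversing it which exchange them. In the orthogonal case each $(T_1,\delta)\in\tG(V_1)$ has $\det T_1=\delta^{\dim V_+}$, and $\lceil n/2\rceil=\dim V_++\lceil\frac12\dim V_2\rceil$. So for every $G$, including $SO$, the stabilizer of $(V_+,V_-)$ is $\tG(V_1,V_2)$.

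In both cases the fibers of our map are closed subsets of $(\g(V_1)\times V_1)\times(\g(V_2)\times V_2)$, and $V_1,V_2$ have rank less than $n$. The induction hypothesis, Lemma \ref{product} and Frobenius descent give the vanishing.
\end{proof}

\section{Two lemmas}\label{lemmas}
No group is involved in this section.

\begin{lemma}\label{conormal}
Let $\xi$ be a distribution on a finite dimensional $\FF$-space $E$, whose Fourier transform is supported in a closed $\FF^\times$-stable set $C\subset E^*$. Let $x\in\supp\xi$, and let $\Phi:E\to\FF$ be a polynomial which vanishes on a neighborhood of $x$ in $\supp\xi$. Then $d_x\Phi\in C$.
\end{lemma}
\begin{proof}
Fix a lattice $L\subset E$, and let $L^\perp\subset E^*$ be the dual lattice with respect to $\psi$. Let $O$ be an open neighborhood of $x$ such that $\Phi=0$ on $O\cap\supp\xi$. Call $\xi(1_D)$ the mass of a compact open set $D$. For some $m$, some coset of $\varpi^mL$ inside $O$ has non-zero mass. By additivity, it contains a coset of $\varpi^{m+1}L$ of non-zero mass, and so on. These cosets shrink to a point $y\in O\cap\supp\xi$ such that $D_m=y+\varpi^mL$ has non-zero mass for all large $m$.

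Put $\ell=d_y\Phi$. For $z\in D_m\cap\supp\xi$ we have $\Phi(z)=\Phi(y)=0$, so Taylor's formula gives $|\ell(z-y)|\leq\mathrm{const}\cdot|\varpi|^{2m}$. Hence there is an integer $c$, independent of $m$, such that $\psi(\varpi^{c-2m}\ell(z))$ is constant on $D_m\cap\supp\xi$. It follows that $\xi$ is non-zero on the test function
$$z\mapsto 1_{D_m}(z)\,\psi(\varpi^{c-2m}\ell(z)).$$
This is the Fourier transform of a function supported on $\varpi^{c-2m}\ell+\varpi^{-m}L^\perp$, so that coset meets $C$. After rescaling, $\ell+\varpi^{m-c}L^\perp$ meets $C$ for all large $m$. Thus $d_y\Phi\in C$, and shrinking $O$ gives $d_x\Phi\in C$.
\end{proof}

\begin{lemma}\label{projector}
Let $A$ be an operator on a finite dimensional vector space $E$ over a field, and let $0\neq v\in E$. Let $U$ be the span of $v,Av,A^2v,\dots$, and let $f$ be the monic polynomial of least degree with $f(A)v=0$. There are a linear form $\lambda$ on $E$ and a projection $\Pi$ of $E$ onto $U$ such that the differential at $A$ of
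$$A'\mapsto\lambda(f(A')v)$$
is $X\mapsto\tr(\Pi X)$.
\end{lemma}
\begin{proof}
Write $f=\sum_{i=0}^k a_ix^i$ with $a_k=1$, so that $v,\dots,A^{k-1}v$ is a basis of $U$. Choose $\lambda$ with $\lambda(A^{k-1}v)=1$ and $\lambda(A^iv)=0$ for $i<k-1$. The differential is
$$X\mapsto\sum_{i+j<k}a_{i+j+1}\lambda(A^iXA^jv)=\tr(\Pi X),\qquad\text{where}\quad\Pi u=\sum_{i+j<k}a_{i+j+1}\lambda(A^iu)A^jv.$$
The image of $\Pi$ lies in $U$, and $\Pi v=v$ by the choice of $\lambda$. The sum for the commutator telescopes:
$$(A\Pi-\Pi A)u=\lambda(u)f(A)v-\lambda(f(A)u)v.$$
This is zero for $u\in U$. Hence $\Pi A^iv=A^iv$ for all $i$.
\end{proof}

\section{Cyclic subspaces - proof of Theorem \ref{lie}}\label{cyclic}
Let $V^\circ$ be $V\setminus\{0\}$ in the field case and $V\setminus(V_+\cup V_-)$ in the split case.

\begin{proposition}\label{key}
Let $\xi$ be a skew distribution on $\g\times V$ such that $\Delta$ is constant on $\supp\xi$. Suppose that $(A,v)$ maximizes $\dim_\FF\KK[A]v$ among the points of $\supp\xi$ with $v\in V^\circ$. Then the form is non-degenerate on $U=\KK[A]v$. In the split case, $U=V$.
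\end{proposition}
\begin{proof}
Consider the ideal $I(A',v')=\{f\in\KK[x]\mid f(A')v'=0\}$. On $\supp\xi$ it contains $\Delta$, so it takes only finitely many values there. For each ideal $I$, the condition $I\subset I(A',v')$ is closed. Therefore $I(A',v')\subset I(A,v)$ at all points of $\supp\xi$ close to $(A,v)$. Since $\KK[A']v'\cong\KK[x]/I(A',v')$, maximality forces equality at these points.

So, for $f\in I(A,v)$ and any $\FF$-linear form $\ell$ on $V$, the polynomial
$$\Phi(A',v')=\ell(f(A')v')$$
vanishes on $\supp\xi$ near $(A,v)$. Let $B\in\g$ represent, under the trace form, its partial differential in $A'$ at $(A,v)$. The distribution $\Fou_\g\Fou_V\xi$ is skew, so by Proposition \ref{levi} it is supported in the closed $\FF^\times$-stable set $(\g\setminus\Omega)\times V$. Lemma \ref{conormal} now gives
$$B\notin\Omega.$$

In the field case, take $f,\lambda,\Pi$ from Lemma \ref{projector} over $\KK$, and $\ell=\tr_{\KK/\FF}\circ\lambda$. Then $B$ is the orthogonal projection of $\Pi$ to $\g$, namely $B=\frac12(\Pi-\Pi^*)$. Now $\Pi$ is the identity on $U$, and $\Pi^*$ is zero on $U^\perp$. If $U\cap U^\perp\neq0$, then $p=x-\frac12$ divides the characteristic polynomial of $B$. But $p^*=x+\frac12\neq p$, so this would put $B$ in $\Omega$. Hence $U\cap U^\perp=0$.

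In the split case, apply Lemma \ref{projector} to the component $v_+\in V_+$, viewing its polynomial as the element $(f,0)$ of $\KK[x]=\FF[x]\times\FF[x]$. Then $B|_{V_+}=\frac12\Pi$, where $\Pi$ is a projection onto $\FF[A]v_+\neq0$. As $B\notin\Omega$, it cannot have two distinct eigenvalues on $V_+$, so $\FF[A]v_+=V_+$. In the same way $\FF[A]v_-=V_-$.
\end{proof}

\begin{proposition}\label{open}
Every skew distribution on $\g\times V$ vanishes on $\g\times V^\circ$.
\end{proposition}
\begin{proof}
By localization it is enough to treat a skew distribution $\xi$ on whose support $\Delta$ and $m_0,\dots,m_{2n-1}$ are constant. Suppose that $\supp\xi$ meets $\g\times V^\circ$, and choose a point $(A,v)$ as in Proposition \ref{key}. Then $\KK[A]v$ is non-degenerate and has a basis $v,Av,\dots,A^{k-1}v$ with $k\geq1$. Its Gram matrix
$$\Gamma=\big((-1)^jm_{i+j}\big)_{0\leq i,j<k}$$
is therefore invertible. The same Gram matrix occurs at every point of $\supp\xi$, so the whole support lies in $\g\times V^\circ$. By maximality, it lies in the closed invariant set $X$ of all $(A,v)$ with the given values of $m_0,\dots,m_{2n-1}$ and with $\dim_\FF\KK[A]v\leq k\dim_\FF\KK$. At each point of $X$, the vectors $v_i=A^iv$, $0\leq i<k$, form a basis of $\KK[A]v$.

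Let $Z$ be the set of tuples $(v_0,\dots,v_{k-1})$ with Gram matrix $\Gamma$. They satisfy
\begin{equation}\label{sym}
\la v_j,v_i\ra=(-1)^{i+j}\la v_i,v_j\ra.
\end{equation}
Hence $\tG$ acts on $Z$ by $v_i\mapsto\delta^{i+1}Tv_i$, and the map $X\to Z$ is equivariant. Fix a tuple in its image, with span $U$. On the fiber, $v=v_0$, the operator $A$ preserves $U$ and $U^\perp$, and $A|_U$ is determined by $\la Av_i,v_j\ra=(-1)^jm_{i+j+1}$. There is no condition on $A|_{U^\perp}$. So the fiber is $\g(U^\perp)$.

Let $R_1$ be the identity of $U$, and let $R_{-1}$ be the conjugate-linear map with $R_{-1}v_i=(-1)^{i+1}v_i$. It reverses the form, by \eqref{sym}. If $G\neq SO$, the stabilizer of the tuple thus consists of the elements $(R_\delta\oplus T',\delta)$ with $(T',\delta)\in\tG(U^\perp)$. If $G=SO$, then $\det R_\delta=\delta^{\lceil k/2\rceil}$, and the determinant condition reads $\det T'=\delta^{\lceil n/2\rceil-\lceil k/2\rceil}$. For $n-k$ even, this is the condition defining $\tG(U^\perp)$. For $n-k$ odd the determinant is immaterial, since $T'$ and $-T'$ have opposite determinants and act alike on $\g(U^\perp)$.

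In every case, a distribution on the fiber which is skew under the stabilizer is a $\tG(U^\perp)$-skew distribution on $\g(U^\perp)\times\{0\}$. It vanishes by the induction hypothesis, as $k\geq 1$. Frobenius descent gives $\xi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}]
Let $s$ denote the map $(A,v)\mapsto(A,\varpi v)$ and its action on distributions. We claim that $(s-1)^2\xi=0$ for every skew $\xi$. In the field case, Proposition \ref{open} says that $\xi$ is supported on $\g\times\{0\}$, so $s\xi=\xi$. In the split case, it says that $\xi$ is supported on $\g\times(V_+\cup V_-)$. On each of $\g\times V_+$ and $\g\times V_-$, the map $s$ agrees with a central element of $G=GL(V_+)$. Using this for $V_-$, we see that the $G$-invariant distribution $(s-1)\xi$ is supported on $\g\times V_+$. Using it for $V_+$, we see that $s-1$ kills this distribution. The claim follows.

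We have $\Fou_V\,s=c\,s^{-1}\Fou_V$ with $c=|\varpi|^{-\dim_\FF V}\neq1$. The claim for $\xi$ therefore gives $(s-c)^2\Fou_V\xi=0$, while the claim for the skew distribution $\Fou_V\xi$ gives $(s-1)^2\Fou_V\xi=0$. The two polynomials in $s$ are coprime, so $\xi=0$.
\end{proof}

This completes the induction. By Sections \ref{reformulations} and \ref{cayley}, Theorem \ref{group} and all the theorems of the introduction follow.

\end{document}
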